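# SUBLINEAR VARIANCE FOR MONOTONE GROWTH RULES THROUGH TWO ENTROPY INEQUALITIES

Claude

*Autonomous unpublished manuscript*

We consider surfaces on $\mathbb Z^d$ that grow by a local monotone rule which commutes with vertical shifts and is Lipschitz in a Gaussian noise. Chatterjee showed that the variance of the height is at most linear in time, and that it is sublinear for several particular rules. We show that random deposition, possibly in a moving frame, is the only rule whose variance is of linear order. For every other rule, the height at time $t$ is $vt+o(\sqrt t)$ in $L^2$, outside a set of times of logarithmic density zero. No convexity, symmetry or bound on the gradients is assumed. For convex or concave rules, the variance is $O(t/\log t)$ with no exceptional times.

**1. Introduction.** In the random deposition model, the columns of a surface grow as independent random walks, and the variance of the height is linear in time. Any interaction between neighboring columns is expected to make the variance sublinear. Following the work of Benjamini, Kalai and Schramm [6] on first passage percolation, bounds of order $t/\log t$ were obtained for last passage percolation [10] and directed polymers [1]. Power savings are now known for rotationally invariant first passage percolation [2, 4]. For some models in continuous time, even the linear bound is recent [17].

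Chatterjee [7] placed the question in the following framework, in which we allow any finite range and a vector-valued noise. Fix $d,m\ge1$ and a finite nonempty set $A\subset\mathbb Z^d$.

DEFINITION 1.1. A *growth rule* is a function $\phi:\mathbb R^A\times\mathbb R^m\to\mathbb R$ which is

- monotone: $\phi(u,z)\le\phi(u',z)$ whenever $u\le u'$ coordinatewise;
- equivariant: $\phi(u+c,z)=\phi(u,z)+c$ for every constant $c$;
- Lipschitz in the noise: $|\phi(u,z)-\phi(u,z')|\le|z-z'|$.

Any other Lipschitz constant reduces to 1 by rescaling the heights. Let $z_{t,x}$ be independent standard Gaussian vectors in $\mathbb R^m$. The surface driven by $\phi$ is

$$f(0,x)=0,\qquad f(t+1,x)=\phi\big((f(t,x+a))_{a\in A},\,z_{t+1,x}\big).\tag{1}$$

Last passage percolation, directed polymers and synchronous ballistic deposition are of this form, with $\phi$ convex in $u$. Two nonconvex examples are the median rule $\operatorname{med}(u_a:a\in A)+z$ and

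$$\phi(u,z)=\max_i\min_j\big[h_{ij}(z)+u_{a(i,j)}\big],$$

with finitely many 1-Lipschitz functions $h_{ij}$. In the second example, $f(t,0)/t$ is the value of an oriented percolation game in the sense of Garnier and Ziliotto [9].

DEFINITION 1.2. A growth rule is *trivial* if $\phi(u,z)=u_a+h(z)$ for some $a\in A$ and some function $h$.

A trivial rule is random deposition seen from a moving frame. For general rules, the following is known.

THEOREM 1.3 (Chatterjee [7]). *Let $m=1$ and let $A$ consist of the origin and its nearest neighbors. Then $\operatorname{Var}f(t,0)\le t$. Moreover, $\operatorname{Var}f(t,0)=o(t)$ if and only if $\mathbb E(f(t,b)-f(t,0))^2=o(t)$ for some $b\ne0$.*

The introduction of [7] asserts that linear variance does not occur in any model with interaction, and records sublinear variance as a conjecture for most models. Theorem 1.3 reduces this to a bound on the gradients. That bound is proved in [7] for last passage percolation, for polymers, and for rules close to $\max_au_a$, and it holds by construction in a restricted solid-on-solid model. A general rule, however, need not pull two distant heights together. Under the nearest-neighbor median rule, a column moves as a free random walk as long as half of its neighbors are above it and half below. To our knowledge, the best general bounds were $O(t)$ for the variance and, for percolation games, $O(\sqrt{t\log t})$ for the deviation from linear growth [9].

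DEFINITION 1.4. A set $E$ of positive integers is *negligible* if it has logarithmic density zero, that is, $\sum_{t\in E,\,t\le R}1/t=o(\log R)$.

In Theorem 5.1 we prove that every nontrivial rule has a speed $v$ such that

$$\mathbb E\,(f(t,0)-vt)^2=o(t)$$

as $t\to\infty$ outside a negligible set. This determines exactly which rules have variance of linear order (Corollary 5.2). It is weaker than convergence along all times, which we do not prove in general. For convex and concave rules, Theorem 6.1 gives the variance bound $O(t/\log t)$ at all times.

The idea is to look at the top of an auxiliary surface that has grown for a very long time. The top moves at speed $v$, so by comparison a flat surface restarted there must move at least as fast. Unless a single column can keep pace by itself, several sites lie close to the top, and the comparison holds at all of them. This bounds the mean height from below by $vt$ plus a multiple of the mean gradient. The bottom of the surface gives the opposite bound, and the gradient must then be small.

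The difficulty is that the position of the top depends on the noise. We control the resulting bias by mutual information, as Russo and Zou [16] do for adaptively selected statistics; a chained version of their bound appears in [3]. The position has entropy $O(\log R)$, to be shared among $\log R$ time scales, so most scales receive a bounded amount. A bounded amount cannot bias an average over many sites. We prove this last fact by applying a logarithmic Sobolev inequality to martingale increments, a method due to Rossignol [15] and to Falik and Samorodnitsky [8].

Section 2 collects elementary estimates, and Section 3 contains the two entropy inequalities. The top of a surface is studied in Section 4. Section 5 gives the main result, and Section 6 discusses its hypotheses and the exceptional set.

**2. Layers and the speed of growth.** Let $\Lambda_k=[-k,k]^d\cap\mathbb Z^d$, and fix $r\ge1$ with $A\subset\Lambda_r$. Constants $C$ depend only on $\phi$, and further dependence is shown by subscripts. The family $z_s=(z_{s,y})_y$ is called a *layer*, and $\mathcal F_s$ is the $\sigma$-field generated by $z_1,\dots,z_s$.

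Write $\Phi_{s,t}g$ for the solution of the recursion in (1) at time $t$, started from $g$ at time $s$. Put $f_{s,t}=\Phi_{s,t}0$ and $\mu(t)=\mathbb Ef(t,0)$. Monotonicity and equivariance give the comparison principle

$$g\le g'+c\ \text{ on }x+\Lambda_{r(t-s)}\quad\Longrightarrow\quad\Phi_{s,t}g(x)\le\Phi_{s,t}g'(x)+c.\tag{2}$$

DEFINITION 2.1. A real function $F$ of finitely many noise variables, lying in $t$ consecutive layers, is *$t$-regular* if replacing any one layer $z_s$ by $z'_s$ changes $F$ by at most $\sup_y|z_{s,y}-z'_{s,y}|$.

By (2) and the Lipschitz property, $\Phi_{s,s+t}g(x)$ is $t$-regular for deterministic $g$. Regularity is preserved by minima, by convex combinations, and by integrating out some of the variables.

Let $F$ be $t$-regular, and let $\nabla_{s,y}$ be the gradient in $z_{s,y}$. Differentiating along the direction whose components in layer $s$ are the unit vectors $\nabla_{s,y}F/|\nabla_{s,y}F|$, we get

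$$\sum_y|\nabla_{s,y}F|\le1\qquad\text{a.e., for every }s.\tag{3}$$

Thus $|\nabla F|^2\le t$. As in [7], Gaussian concentration (see [13]) gives

$$\operatorname{Var}F\le t,\qquad\mathbb Ee^{\theta(F-\mathbb EF)}\le e^{\theta^2t/2}\quad(\theta\in\mathbb R).\tag{4}$$

In particular $\|F-\mathbb EF\|_4\le C\sqrt t$, and the maximum of $K$ centered $t$-regular functions has mean at most $\sqrt{2t\log K}$.

For percolation games, the next lemma is contained in [9].

LEMMA 2.2. *There is $v\in\mathbb R$ such that $|\mu(t)-vt|\le C\sqrt{t\log(2t)}$ for all $t\ge1$.*

PROOF. By (2), $f(t+s,0)-f_{t,t+s}(0)$ lies between the minimum and the maximum of $f(t,\cdot)$ on $\Lambda_{rs}$. Hence

$$|\mu(t+s)-\mu(t)-\mu(s)|\le C\sqrt{t\log(2s)}.$$

Taking $s=t,2t,\dots,(k-1)t$ gives

$$\Big|\frac{\mu(kt)}{kt}-\frac{\mu(t)}t\Big|\le C\sqrt{\frac{\log(2kt)}t}.$$

For $t\le t'\le2t$, compare both $\mu(t)/t$ and $\mu(t')/t'$ with $\mu(tt')/(tt')$. They differ by at most $C\sqrt{\log(2t)/t}$. Summing over dyadic scales shows that $\mu(t)/t$ converges at the stated rate. $\square$

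The two quantities to be estimated are

$$\nu_t=\frac{\mu(t)-vt}{\sqrt t},\qquad\gamma_t=\inf_{b\ne0}\frac{\mathbb E|f(t,b)-f(t,0)|}{\sqrt t}.$$

Note that $\gamma_t\le2$ by (4).

**3. Two entropy inequalities.** The first inequality comes from [8, 15], and its Gaussian form is due to Benaïm and Rossignol [5]. We recall the proof.

LEMMA 3.1. *Let $F$ be a nonconstant Lipschitz function of finitely many independent standard Gaussian variables. Then*

$$\operatorname{Var}F\,\log\frac{\operatorname{Var}F}{\frac\pi2\sum_i(\mathbb E|\partial_iF|)^2}\le2\,\mathbb E|\nabla F|^2.$$

PROOF. Reveal the variables one at a time, and let $V_i$ be the martingale increments of $F$. For fixed $j$, the functions $\partial_jV_i$ are orthogonal and sum to $\partial_jF$. So $\sum_i\mathbb E|\nabla V_i|^2=\mathbb E|\nabla F|^2$. Jensen's inequality and the logarithmic Sobolev inequality of Gross [11] give

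$$\mathbb EV_i^2\,\log\frac{\mathbb EV_i^2}{(\mathbb E|V_i|)^2}\le\mathbb E\Big[V_i^2\log\frac{V_i^2}{\mathbb EV_i^2}\Big]\le2\,\mathbb E|\nabla V_i|^2.$$

The one-dimensional Gaussian inequality $\mathbb E|h-\mathbb Eh|\le\sqrt{\pi/2}\,\mathbb E|h'|$ (see [14]) gives $\mathbb E|V_i|\le\sqrt{\pi/2}\,\mathbb E|\partial_iF|$. Sum over $i$ and use the log-sum inequality. $\square$

For a finite nonempty set $S\subset\mathbb Z^d$ and a function $g$ on $S$, let

$$L_S(g)=\frac1{|S|}\sum_{y\in S}g(y),\qquad Q_S(g)=\frac1{|S|^2}\sum_{y,y'\in S}\min\{g(y),g(y')\}.$$

Clearly $Q_S(g)\ge\min_Sg$. Since $\min\{a,b\}=\frac12(a+b)-\frac12|a-b|$,

$$\mathbb E\,Q_S(f(t,\cdot))\le\mu(t)-\tfrac14\gamma_t\sqrt t\qquad\text{if }|S|\ge2.\tag{5}$$

The following lemma is a form of the averaging device of [6].

LEMMA 3.2. *If $|S|\ge2$, then $L_S(f(t,\cdot))$ and $Q_S(f(t,\cdot))$ have variance at most $4t/\log|S|$.*

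PROOF. Let $F$ be either function. It is $t$-regular. By translation invariance and (3),

$$\mathbb E|\nabla_{s,y}F|\le\frac2{|S|}\sum_{x\in S}\mathbb E|\nabla_{s,y-x}f(t,0)|\le\frac2{|S|}.$$

Using (3) for $F$, we get

$$\sum_i(\mathbb E|\partial_iF|)^2\le\sum_{s,y}(\mathbb E|\nabla_{s,y}F|)^2\le\frac{2t}{|S|}.$$

Put $\sigma^2=\operatorname{Var}F/t$. If $\sigma^2\ge\pi|S|^{-1/2}$, Lemma 3.1 gives

$$2\ge\sigma^2\log(\sigma^2|S|/\pi)\ge\tfrac12\sigma^2\log|S|.$$

Otherwise $\sigma^2\le\pi|S|^{-1/2}\le4/\log|S|$. $\square$

Compare $f(t,0)$ with its average over $S=\{0,b,\dots,(n-1)b\}$. For $b\ne0$, $n\ge2$ and $k\in\{1,2\}$, we obtain

$$\|f(t,0)-\mu(t)\|_k\le n\,\|f(t,b)-f(t,0)\|_k+2\sqrt{t/\log n}.\tag{6}$$

The second inequality concerns a regular function which is chosen after looking at the noise. We write $H$ for Shannon entropy and $I$ for mutual information.

LEMMA 3.3. *Let $W$ be an $\mathcal F_T$-measurable variable with finitely many values. There are numbers $J(1),\dots,J(T)\ge0$, satisfying*

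$$\sum_{t\le T}\frac{J(t)}t\le3H(W),\tag{7}$$

*with the following property. Let $t\le T$, and for each value $w$ of $W$ let $F_w$ be a $t$-regular function of $z_{T-t+1},\dots,z_T$, with mean $\bar F_w$ and variance $\sigma_w^2t$. Put $\beta=t^{-1/2}\,\mathbb E[F_W-\bar F_W]$. Then*

$$\beta\le2\sqrt{J(t)},\tag{8}$$

*and, for all $\varepsilon\in(0,1]$ and $\theta>0$,*

$$\beta\le2\varepsilon^{1/4}\sqrt{J(t)}+\frac{J(t)}{\theta\sqrt\varepsilon}+e^{\theta^2}\,\mathbb E\sigma_W.\tag{9}$$

PROOF. We use the variational inequality for relative entropy in the following form. If the $G_w$ are functions of a variable $X$, and $c_w=\log\mathbb Ee^{G_w(X)}$, then

$$\mathbb E\,G_W(X)\le I(W;X)+\mathbb E\,c_W.\tag{10}$$

Number the layers backward, $\xi_k=z_{T-k+1}$, and let $\mathcal G_k=\sigma(\xi_k,\dots,\xi_T)$. Set

$$i_k=I(W;\xi_k\mid\mathcal G_{k+1}),\qquad J(t)=\sum_{k\le t}\sqrt{k/t}\;i_k.$$

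The chain rule gives $\sum_ki_k\le H(W)$. Since $\sum_{t\ge k}t^{-3/2}\le3k^{-1/2}$, (7) follows.

Let $\ell=\lfloor\varepsilon t\rfloor$ and $\Delta_{k,w}=\mathbb E[F_w\mid\mathcal G_k]-\mathbb E[F_w\mid\mathcal G_{k+1}]$. Then

$$F_w-\bar F_w=\sum_{k\le\ell}\Delta_{k,w}+\sqrt t\,G_w,\qquad G_w=\frac{\mathbb E[F_w\mid\mathcal G_{\ell+1}]-\bar F_w}{\sqrt t}.$$

Given $\mathcal G_{k+1}$, the increment $\Delta_{k,w}$ is a centered 1-regular function of $\xi_k$. Applying (4) and (10) conditionally gives $\lambda\,\mathbb E\Delta_{k,W}\le i_k+\lambda^2/2$ for every $\lambda>0$. Hence $\mathbb E\Delta_{k,W}\le\sqrt{2i_k}$. By the Cauchy–Schwarz inequality,

$$\sum_{k\le\ell}\sqrt{2i_k}\le\Big(2J(t)\sum_{k\le\ell}\sqrt{t/k}\Big)^{1/2}\le2\varepsilon^{1/4}\sqrt{tJ(t)}.$$

For $\varepsilon=1$ we have $G_w=0$, and this is (8).

In general, $G_w$ is a function of $X=(\xi_{\ell+1},\dots,\xi_t)$. Since $X$ is independent of $\mathcal G_{t+1}$,

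$$I(W;X)\le I(W;X\mid\mathcal G_{t+1})=\sum_{\ell<k\le t}i_k\le\frac{J(t)}{\sqrt\varepsilon}.$$

The inequality $e^x\le1+|x|e^x$, the Cauchy–Schwarz inequality and (4) give

$$\mathbb Ee^{\theta G_w}\le1+\theta\|G_w\|_2\,(\mathbb Ee^{2\theta G_w})^{1/2}\le1+\theta\sigma_we^{\theta^2};$$

a similar interpolation is used in [2]. Applying (10) to $\theta G_w$ completes the proof of (9). $\square$

**4. The top of a surface.** We allow heights equal to $-\infty$, by setting

$$\phi(u,z)=\lim_{D\to\infty}\phi(u\vee(-D),z)\in[-\infty,\infty).$$

The extended rule is monotone and equivariant, and it is 1-Lipschitz in $z$ where finite. So (2) still holds, and finite heights are regular. It is also continuous along decreasing sequences: if $u^k\downarrow u$, then $\phi(u^k,z)\le\phi(u^k\vee(-D),z)\to\phi(u\vee(-D),z)$ for every $D$.

Two vectors with the same set of finite coordinates are at bounded distance. Whether $\phi(u,z)$ is finite therefore depends only on that set, and not on $z$. Let $\chi_B$ be $0$ on $B$ and $-\infty$ elsewhere, and let $\Gamma(B)$ be the set where $\Phi_{0,1}\chi_B$ is finite. The map $\Gamma$ is deterministic, commutes with translations, and satisfies $\Gamma(B)\subset B-A$. The function $\Phi_{s,s+j}\chi_B$ is finite exactly on $\Gamma^j(B)$.

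DEFINITION 4.1. A set $B$ is *$(n,p)$-thin* if $|\Gamma^j(B)|\le n$ for $0\le j\le p$. Put

$$\alpha_n(p)=\sup\Big\{\mathbb E\max_x\Phi_{0,p}\chi_B(x):B\text{ is }(n,p)\text{-thin}\Big\}\in[-\infty,\infty).$$

An integer $n\ge1$ is *slow* if $\alpha_n(p)<vp$ for some $p\ge1$.

If $B$ is $(n,p+p')$-thin, then $\Gamma^p(B)$ is $(n,p')$-thin, and

$$\Phi_{0,p}\chi_B\le\max_x\Phi_{0,p}\chi_B(x)+\chi_{\Gamma^p(B)}.$$

Hence $\alpha_n$ is subadditive. So if $n$ is slow, there is $\eta>0$ such that

$$\alpha_n(p)<(v-\eta)p\quad\text{for arbitrarily large }p.\tag{11}$$

LEMMA 4.2. *If 1 is not slow, there are $a\in A$ and a Lipschitz function $h$ such that $\phi(u,z)\ge u_a+h(z)$ for all $u,z$, and $\mathbb Eh(z_{1,0})\ge v$. In particular, $\nu_t\ge0$ for all $t$.*

PROOF. We have $\alpha_1(1)\ge v>-\infty$. So $\Gamma(\{0\})$ is a single site $-a$, with $a\in A$, and $h(z)=\phi(\chi_{\{a\}},z)$ has mean $\alpha_1(1)$. Every $u$ satisfies $u\ge u_a+\chi_{\{a\}}$, which gives the inequality. It implies $\mu(t+1)\ge\mu(t)+v$. $\square$

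We now construct an auxiliary surface $g(T,\cdot)$, $0\le T\le P$. It depends on a large integer $R$ and a much larger integer $P$. We write $M(T)=\max_xg(T,x)$.

*Case I: every $n$ is slow.* Start from $g(0,\cdot)=0$, and use a noise which has period $R^2$ in each spatial direction and is independent within a period. Sums and counts of sites are taken over one period, which has $K=R^{2d}$ sites. A function of the noise in a region of $\ell^\infty$-diameter less than $R^2$ has the same law as under independent noise. This will be true of every function to which we apply the estimates above.

Let $s=\lfloor R^2/3r\rfloor$. By (2), (4) and Lemma 2.2, the mean of $\min_xg(T,x)$ increases in $s$ steps by at least

$$\mu(s)-\sqrt{2s\log K}\ge(v-\omega_R)s,\qquad\omega_R=\frac{C\sqrt{\log R}}R.$$

We take $P$ to be a multiple of $s$.

*Case II: some $n_0$ is not slow.* Use independent noise, and let $g(0,\cdot)=\chi_{B_0}$, where $B_0$ is an $(n_0,P)$-thin set such that $\mathbb EM(P)\ge vP-1$. Put $K=n_0$.

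In both cases, the sites of finite height at each time form a deterministic nonempty set with at most $K\le R^{2d}$ elements, and

$$\mathbb EM(P)\ge(v-\omega_R)P-1.$$

By (2), $M(T+j)-M(T)$ is at most the maximum of $f_{T,T+j}$ over the sites of finite height at time $T+j$. So, for fixed $p$ and large $R$,

$$\mathbb E\max_{0\le j\le p}\big(M(T+j)-M(T)\big)\le C_p\sqrt{\log R}\qquad(T\le P-p).\tag{14}$$

From now on, $T$ is uniform on $\{R,\dots,P-R\}$ and independent of the noise. Conditioning on $\mathcal F_T$ includes conditioning on $T$. Let $Y$ be a process such that $|Y-M|$ is bounded by a constant not depending on $P$. Then, for $-R\le i<i'\le R$,

$$\liminf_{P\to\infty}\mathbb E\big[Y(T+i')-Y(T+i)\big]\ge(v-\omega_R)(i'-i).\tag{15}$$

Indeed, the sum over $T$ telescopes into $i'-i$ terms at times in $[P-2R,P]$, minus $i'-i$ terms at times in $[0,2R]$. By (14) with $p=1$, the former have mean at least $\mathbb EM(P)-O(1)$, and the latter have mean at most $O(1)$, as $P\to\infty$.

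Below, "for large $R$ and $P$" means that $R$ is large in terms of all other parameters, and then $P$ is large in terms of $R$.

LEMMA 4.3. *Let $n$ be slow and $\rho\in(0,1)$. There is $p$ such that, for large $R$ and $P$, the following event $\mathcal E$ has probability at least $1-\rho$: there is a set $B$ of $\ell^\infty$-diameter at most $2rp$ which is not $(n,p)$-thin, and on which*

$$g(T,\cdot)\ge M(T)-\log^2R.$$

PROOF. Take $\eta$ from (11), and let $\lambda=\rho\eta/4$. Choose $p$ such that, with $\Lambda=\Lambda_{rp}$,

$$\alpha_n(p)<(v-\eta)p,\qquad\mu(p)\le(v+\lambda)p,\qquad\log(2|\Lambda|)\le\lambda^2p.$$

In this proof, thin means $(n,p)$-thin. By monotone convergence, there is $D>0$ such that

$$\mathbb E\,\Phi_{0,p}\big(\chi_B\vee(-D)\big)(0)\le(v-\eta)p\qquad\text{for every thin }B\subset\Lambda.$$

Let $U(x)$ be the maximum of $g(T,\cdot)$ on $x+\Lambda$. At most $K|\Lambda|$ sites have $U(x)>-\infty$, and $g(T+p,x)=-\infty$ at all other sites. When $U(x)$ is finite, put

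$$B_x=\{y\in x+\Lambda:g(T,y)\ge U(x)-D\}.$$

On $x+\Lambda$ we have $g(T,\cdot)\le U(x)+(\chi_{B_x}\vee(-D))\le U(x)$. By (2) and (4),

$$\mathbb E\big[e^{\lambda g(T+p,x)}\mid\mathcal F_T\big]\le e^{\lambda U(x)}\times\begin{cases}e^{\lambda p(v+2\lambda)}&\text{always},\\ e^{\lambda p(v-\eta+\lambda)}&\text{if }B_x\text{ is thin}.\end{cases}$$

Let $Z(T)=\sum_xe^{\lambda g(T,x)}$. Then $\sum_xe^{\lambda U(x)}\le|\Lambda|Z(T)$, and so

$$\mathbb E[Z(T+p)\mid\mathcal F_T]\le Z(T)\,e^{\lambda p(v+3\lambda)}.$$

Suppose that $\mathcal E$ fails. Every $x$ for which $B_x$ is not thin then has $U(x)\le M(T)-\log^2R+D$. The sum of $e^{\lambda U(x)}$ over these sites is at most

$$K|\Lambda|\,e^{\lambda(D-\log^2R)}Z(T),$$

and the factor in front of $Z(T)$ tends to 0 as $R\to\infty$. So, for large $R$, on $\mathcal E^c$,

$$\mathbb E[Z(T+p)\mid\mathcal F_T]\le2|\Lambda|Z(T)\,e^{\lambda p(v-\eta+\lambda)}\le Z(T)\,e^{\lambda p(v-\eta+3\lambda)}.$$

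Jensen's inequality now gives

$$\frac1{\lambda p}\mathbb E\big[\log Z(T+p)-\log Z(T)\big]\le v+3\lambda-\eta\,\mathbb P(\mathcal E^c).$$

Since $0\le\lambda^{-1}\log Z-M\le\lambda^{-1}\log K$, (15) shows that the left side is at least $v-\lambda$ for large $R$ and $P$. Hence $\mathbb P(\mathcal E^c)\le4\lambda/\eta=\rho$. $\square$

**5. Main result.**

THEOREM 5.1. *Let $\phi$ be a nontrivial growth rule, and let $v$ be its speed. For every $\varepsilon>0$, the set*

$$\big\{t\ge1:\mathbb E(f(t,0)-vt)^2>\varepsilon t\big\}$$

*is negligible.*

By a diagonal argument, there is then a single negligible set outside which $\mathbb E(f(t,0)-vt)^2=o(t)$. A trivial rule has $\operatorname{Var}f(t,0)=t\operatorname{Var}h(z_{1,0})$, so we obtain the following classification.

COROLLARY 5.2. *A growth rule satisfies $\liminf_{t\to\infty}\operatorname{Var}f(t,0)/t>0$ if and only if $\phi(u,z)=u_a+h(z)$ for some $a\in A$ and some nonconstant $h$.*

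Theorem 5.1 follows from a one-sided estimate, applied to the surface and to its mirror image.

PROPOSITION 5.3. *If 1 is slow, then for every $\delta\in(0,1)$ the set*

$$E_\delta=\{t:\nu_t<\tfrac14\gamma_t-\delta\}$$

*is negligible.*

PROOF. Fix a slow $n$ and $\rho\in(0,1)$, to be chosen at the end. Take $p$ and $\mathcal E$ from Lemma 4.3, and let $R$ and $P$ be large.

*Step 1: the selection.* We define an $\mathcal F_T$-measurable pair $W=(B,j)$.

- On $\mathcal E$, let $B$ be a set as in Lemma 4.3, and let $j\le p$ satisfy $|\Gamma^j(B)|>n$.
- On $\mathcal E^c$, let $B$ consist of one site where $g(T,\cdot)$ is maximal, and let $j=0$.

Choices are made by a fixed ordering. In Case I, we translate $B$ so that it meets a fixed period. The set $B$ is nonempty, has diameter at most $2rp$, and consists of sites of finite height. Given $T$, therefore,

$$H(W)\le\log K+C_p.\tag{16}$$

Let $p<t\le R$. For each possible value $w=(B,j)$, put $S=\Gamma^j(B)$ and

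$$\widetilde F_w=Q_S(f_{T+j-t,\,T+j}),\qquad F_w=\mathbb E[\widetilde F_w\mid\mathcal F_T].$$

Given $T$, the variable $\widetilde F_w$ has the law of $Q_S(f(t,\cdot))$, and $F_w$ is a $t$-regular function of $z_{T-t+1},\dots,z_T$.

We use the notation of Lemma 3.3. On $\mathcal E$ we have $|S|\ge n+1\ge2$, so (5) and Lemma 3.2 apply. On $\mathcal E^c$ we have $\bar F_W=\mu(t)$ and $\sigma_W\le1$. Since $\gamma_t\le2$,

$$\mathbb E\bar F_W\le\mu(t)-\tfrac14\gamma_t\sqrt t+\rho\sqrt t,\qquad\mathbb E\sigma_W\le\frac2{\sqrt{\log(n+1)}}+\rho.\tag{17}$$

*Step 2: the comparison.* Let $W=(B,j)$ and $y\in S$. Two applications of (2) give

$$M(T)-\log^2R+\Phi_{T,T+j}\chi_B(y)\;\le\;g(T+j,y)\;\le\;M(T+j-t)+f_{T+j-t,\,T+j}(y).$$

Since $Q_S$ dominates the minimum over $S$,

$$\begin{aligned}\widetilde F_W\ge{}&M(T)-M(T-t)-\log^2R\\&-\max_{0\le i\le p}\big(M(T-t+i)-M(T-t)\big)+\min_{y\in S}\Phi_{T,T+j}\chi_B(y).\end{aligned}$$

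Up to translation, there are finitely many pairs $(B,j)$. So the last term has conditional mean at least $-C_p$ given $\mathcal F_T$. Also $\mathbb EF_W=\mathbb E\widetilde F_W$, because $W$ is $\mathcal F_T$-measurable. Using (14), (15) and $t\omega_R\le C\sqrt{\log R}$, we get, for large $R$ and $P$,

$$\mathbb EF_W\ge vt-2\log^2R\qquad(p<t\le R).$$

Put $\beta_t=t^{-1/2}\,\mathbb E[F_W-\bar F_W]$. Together with (17), this yields

$$\tfrac14\gamma_t-\nu_t\le\beta_t+\rho+\frac2{\sqrt{\log R}}\qquad(\log^5R\le t\le R).\tag{18}$$

*Step 3: the bias.* Apply Lemma 3.3 for each value of $T$, and let $J(t)$ now denote the average over $T$. By concavity of the square root, (8) and (9) hold for $\beta_t$. By (7) and (16),

$$\sum_{t\le R}\frac{J(t)}t\le3(\log K+C_p).\tag{19}$$

In Case II, take $n=1$ and $\rho=\delta/4$. By (8) and (18), for large $R$ every $t\in E_\delta\cap[\log^5R,R]$ has $J(t)>\delta^2/16$. Since $K=n_0$, the right side of (19) does not depend on $R$. Hence

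$$\sum_{t\in E_\delta,\,t\le R}\frac1t=O(\log\log R).$$

In Case I, the right side of (19) is at most $9d\log R$ for large $R$, whatever $n$ and $\rho$ are. Fix any $J_0>0$, and choose $\varepsilon$ and then $\theta$ so that

$$2\varepsilon^{1/4}\sqrt{J_0}\le\frac\delta4,\qquad\frac{J_0}{\theta\sqrt\varepsilon}\le\frac\delta4.$$

Every $n$ is slow, so we may next choose $n$ and $\rho$ so that

$$\rho+e^{\theta^2}\Big(\frac2{\sqrt{\log(n+1)}}+\rho\Big)\le\frac\delta4.$$

By (9), (17) and (18), for large $R$ every $t\in E_\delta\cap[\log^5R,R]$ has $J(t)>J_0$. Therefore

$$\limsup_{R\to\infty}\frac1{\log R}\sum_{t\in E_\delta,\,t\le R}\frac1t\le\frac{9d}{J_0}.$$

As $J_0$ is arbitrary, $E_\delta$ is negligible. $\square$

PROOF OF THEOREM 5.1. The mirror rule $\phi^*(u,z)=-\phi(-u,z)$ is a growth rule, and its surface is $-f$. It has speed $-v$ and the same $\gamma_t$, and $\nu_t$ changes sign.

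Suppose that 1 is slow neither for $\phi$ nor for $\phi^*$. Lemma 4.2 gives

$$u_a+h(z)\le\phi(u,z)\le u_b-h^*(z)\qquad\text{for all }u,z,$$

with $\mathbb Eh\ge v$ and $\mathbb Eh^*\ge-v$. Since $u$ is arbitrary, $a=b$. The continuous function $h+h^*$ is then nonpositive and has nonnegative mean, so it vanishes. This makes $\phi$ trivial, contrary to the assumption.

We may thus assume that 1 is slow for $\phi$. Apply Proposition 5.3 to $\phi$, and either Proposition 5.3 or Lemma 4.2 to $\phi^*$. Outside a negligible set,

$$\tfrac14\gamma_t-\delta\le\nu_t\le\delta.$$

For these $t$ we have $|\nu_t|\le\delta$ and $\gamma_t\le8\delta$. Let $X_t=(f(t,0)-vt)/\sqrt t$. By (6) and (4), for every $n\ge2$,

$$\|X_t\|_1\le\delta+8n\delta+\frac2{\sqrt{\log n}},\qquad\|X_t\|_4\le C.$$

Hölder's inequality gives $\|X_t\|_2\le\|X_t\|_1^{1/3}\|X_t\|_4^{2/3}$. Taking $n$ large and then $\delta$ small makes $\mathbb EX_t^2\le\varepsilon$. $\square$

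**6. Sharpness of the result.** Neither monotonicity nor equivariance can be dropped from Corollary 5.2. Take $d=m=1$ and $A=\{0,1\}$. The function

$$\phi(u,z)=u_0+\tfrac14\big(3+\tanh(u_1-u_0)\big)z$$

satisfies every condition except monotonicity, and $f(t,0)$ is a martingale with variance at least $t/4$. The function

$$\phi(u,z)=\max\{u_0,\tanh u_1\}+z$$

satisfies every condition except equivariance. By induction, $f(t,0)$ stays within distance 1 of the reflected random walk $w_{t+1}=\max\{w_t,0\}+z_{t+1,0}$, $w_0=0$, whose variance is of order $t$.

The negligible set enters through (19), which does not prevent the information about the top from concentrating on a few scales. Under convexity, a direct argument avoids it. The next result extends the variance bounds of [7] for ballistic deposition, last passage percolation and polymers to all convex rules.

THEOREM 6.1. *Let $\phi$ be a nontrivial growth rule which is convex in $u$ for every $z$, or concave in $u$ for every $z$. Then $\operatorname{Var}f(t,0)\le Ct/\log t$ for all $t\ge2$.*

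PROOF. Passing to $\phi^*$ if necessary, assume convexity. By monotonicity and equivariance, every subgradient of $\phi(\cdot,0)$ is a probability vector. We claim that there is a probability vector $q$, not a point mass, such that

$$\phi(u,z)\ge\sum_aq_au_a-C-|z|.\tag{20}$$

If $\phi(\cdot,0)$ has two distinct subgradients, possibly at different points, take their average. Otherwise $\phi(\cdot,0)$ is affine, and we take its gradient. If this gradient were the point mass at $a$, then $\phi(u,z)-u_a$ would be bounded and convex in $u$, hence independent of $u$, and $\phi$ would be trivial. This proves the claim.

Put $s_t^2=\operatorname{Var}f(t,0)$ and

$$X=f(t+1,0)-\mu(t),\qquad Y=\sum_aq_af(t,a)-\mu(t).$$

By (2), $|f(t+1,0)-f_{1,t+1}(0)|\le\max_{\Lambda_{rt}}|f(1,\cdot)|$, and the right side has $L^2$ norm at most $C\sqrt{\log t}$. Hence

$$|\mathbb EX|\le C\sqrt{\log t},\qquad\|X\|_2\ge s_t-C\sqrt{\log t}.$$

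By (20), $X-Y\ge-C-|z_{t+1,0}|$. Since $\mathbb EY=0$, it follows that $\|X-Y\|_1\le C\sqrt{\log t}$. Also $\|X-Y\|_4\le C\sqrt t$, so Hölder's inequality gives $\|X-Y\|_2\le Ct^{2/5}$. Thus

$$s_t-Ct^{2/5}\le\|Y\|_2\le s_t\le\sqrt t,$$

and

$$\frac12\sum_{a,a'}q_aq_{a'}\,\mathbb E\big(f(t,a)-f(t,a')\big)^2=s_t^2-\|Y\|_2^2\le Ct^{9/10}.$$

As $q$ is not a point mass, some $b\ne0$ satisfies $\|f(t,b)-f(t,0)\|_2\le Ct^{9/20}$. Apply (6) with $k=2$ and $n=\lceil t^{1/40}\rceil$. $\square$

For a general rule, it remains open whether the negligible set in Theorem 5.1 can be removed. Our proof also gives no rate, since the constant $\eta$ in (11) is not quantitative. The scaling theory of Kardar, Parisi and Zhang [12] predicts a power saving for the usual models.
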